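# Exact Adaptive Minimax Estimation under Sparsity for Polynomial-Tailed and General Noise Distributions

Claude

*Autonomous unpublished manuscript*

*Abstract:* This paper determines the exact asymptotic minimax risk for estimating a sparse mean vector under $\ell_r$ loss, $r\ge1$. The noise may have any positive density with monotone tails and a finite $r$th moment. The parameter set may be any set closed under permuting and shrinking coordinates whose minimax risk dominates the contribution of the largest noise variable. One explicit estimator attains this risk over all such sparse sets at once. Under an identifiability condition, a modification of it is exactly minimax over dense sets as well. For polynomial tails of index $\gamma>2$ we find the least favorable configurations, which answers a question of Tang, Li and Ghosh. We also show that false discovery rate thresholding then loses at least a factor $(\gamma-1)^{2/\gamma}$ at every level, and that no estimator is exactly minimax for both absolute and squared error.

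## 1. Introduction

Two questions arise when a few signals are hidden among many noisy observations: which coordinates carry signals, and how large the signals are. For normal noise the two are closely connected, and both have been answered with exact constants.

Donoho, Johnstone, Hoch and Stern (1992), Donoho and Johnstone (1994), Johnstone (1994) and Zhang (2012) found the asymptotic minimax risks over $\ell_0$ balls and over strong and weak $\ell_a$ balls. Abramovich, Benjamini, Donoho and Johnstone (2006) showed that thresholding by the false discovery rate (FDR) procedure of Benjamini and Hochberg (1995) attains these risks without knowledge of the ball, simultaneously for a range of losses. Further sharp adaptation results are due to Jiang and Zhang (2009, 2013), Wu and Zhou (2013) and Su and Candès (2016), and to Donoho and Jin (2006) for an exponential scale model. On the testing side, Bogdan, Chakrabarti, Frommlet and Ghosh (2011) proved that FDR thresholding attains the oracle Bayes risk at signal sizes that match the least favorable ones for estimation.

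Tang, Li and Ghosh (2015) developed the testing theory for polynomial-tailed distributions. They asked whether their asymptotic framework is also tied to minimax estimation, and what the least favorable configurations are. For non-normal noise, Averkamp and Houdré (2003, 2005) studied soft thresholding. Comminges, Collier, Ndaoud and Tsybakov (2021) obtained adaptive rates over $\ell_0$ balls, up to constants and in the worst case over classes of noise laws. To our knowledge, exact constants, least favorable configurations and sharp adaptation have all been open for polynomial tails. Even for normal noise, the sharp results cited above concern particular families of balls.

Here we treat general noise densities and general parameter sets together. We give one variational formula for the minimax risk and one estimator that attains it. The formula reduces to the classical constants for normal noise. For polynomial tails it shows that the optimal shrinkage function changes shape with the parameter set, so an adaptive estimator has to learn a whole function rather than a threshold.

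Our lower bound follows the minimax Bayes method of Donoho and Johnstone (1994). The reduction to permuted rectangles is in the spirit of Donoho, Liu and MacGibbon (1990), and the saddle point for $\ell_0$ balls resembles that of Huber (1964). The upper bound uses the representation of a loss as a mixture of binary decision losses; see Ehm, Gneiting, Jordan and Krüger (2016). The dense case uses the compound decision approach of Robbins (1951).

Section 2 sets up the framework and gives the minimax risk. Section 3 presents the adaptive estimators. Section 4 applies the results to sparsity balls and to procedures based on multiple testing. Section 5 contains some remarks, and all proofs are in Section 6.

## 2. Minimax Risk and Asymptotic Framework

We observe $X_i=\theta_i+Z_i$, $i=1,\dots,m$, where the $Z_i$ are independent copies of a variable $Z$ with known density $d$. Both $d$ and the loss exponent $r\ge1$ are fixed. For an estimator $T$ and a set $\Theta\subset\mathbb R^m$, let
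$$R(T,\theta)=E_\theta\sum_{i=1}^m|T_i-\theta_i|^r,\qquad R(\Theta)=\inf_T\sup_{\theta\in\Theta}R(T,\theta).$$

**Definition 1.** A density $d$ is a monotone tail (MT) density if $d>0$ almost everywhere, $E|Z|^r<\infty$, and there is $x_0>0$ such that $d(x)$ and $d(-x)$ are nonincreasing for $x\ge x_0$.

We assume throughout that $d$ is an MT density. Neither symmetry nor smoothness is required. Examples are the normal, Laplace and Subbotin densities, and Student's t with more than $r$ degrees of freedom. The symmetric distributions of Tang, Li and Ghosh (2015) with tail index $\gamma>r$ are included, since their likelihood ratio condition makes $\log d(e^y)$ concave.

Write $\mu_\theta(x)=\#\{i:|\theta_i|>x\}$ and
$$\Theta(\theta)=\{\vartheta\in\mathbb R^m:\mu_\vartheta(x)\le\mu_\theta(x)\text{ for all }x\ge0\}.$$
This set consists of the vectors obtained from $\theta$ by permuting coordinates, changing signs and reducing magnitudes.

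**Definition 2.** A set $\Theta$ is solid symmetric if $\Theta(\theta)\subset\Theta$ for every $\theta\in\Theta$.

Strong and weak $\ell_a$ balls and balls of symmetric norms are solid symmetric, as are their unions and intersections.

Let $f(x)=d(x)+d(-x)$ and $\nu(dx)=mf(x)\,dx$ on $(0,\infty)$. Define $q$ and $\kappa$ by
$$\nu(q,\infty)=1,\qquad \kappa=\int_q^\infty x^r\,\nu(dx).$$
Then $q\to\infty$, $q^r\le\kappa=o(m)$, and $(1-e^{-1})\kappa\le E\max_i|Z_i|^r\le\kappa$. We write $a_m\ll b_m$ for $a_m/b_m\to0$. Our asymptotic framework is a sequence of solid symmetric sets $\Theta_m\subset\mathbb R^m$ with
$$\kappa\ll R(\Theta_m)\ll m.\tag{2.1}$$
The right inequality expresses sparsity. The left one says that the risk is not decided by the few largest noise variables. For vectors with at most $mp$ nonzero entries, under normal or polynomial-tailed noise, (2.1) holds whenever $p\to0$ and $mp\to\infty$.

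Let $\Psi$ be the set of nondecreasing functions on $[0,\infty)$ with $x\wedge1\le\psi(x)\le x$. Define
$$V(\theta,\psi)=\sum_{i=1}^m\psi(|\theta_i|)^r+\int\{x-\psi(x)\}^r\,\nu(dx),\qquad V(\theta)=\inf_{\psi\in\Psi}V(\theta,\psi).\tag{2.2}$$
To interpret this, consider the rule that moves $X_i$ towards zero by $\psi(|X_i|)$. In a sparse problem a large observation is typically almost all signal or almost all noise. The first term in (2.2) is the cost of shrinking the signals, and the second is the cost of the noise that remains.

**Proposition 1.** *For any sequence $\theta=\theta^{(m)}$ with $\kappa\ll V(\theta)\ll m$, we have $R(\Theta(\theta))\ge\{1-o(1)\}V(\theta)$.*

**Theorem 1.** *Let $\Theta_m$ be solid symmetric, and put $V_m=\sup_{\theta\in\Theta_m}V(\theta)$. Then (2.1) holds if and only if $\kappa\ll V_m\ll m$, and in that case*
$$R(\Theta_m)\sim\sup_{\theta\in\Theta_m}\ \inf_{\psi\in\Psi}\Big[\sum_{i=1}^m\psi(|\theta_i|)^r+mE\{|Z|-\psi(|Z|)\}^r\Big].\tag{2.3}$$

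## 3. Adaptive Shrinkage Procedures

The optimal $\psi$ in (2.2) depends on $\theta$. We estimate it one level at a time. Put
$$b=q+1,\qquad \lambda_0=x_0+1,\qquad N(t)=\#\{i:|X_i|>t\}.$$
For $\lambda_0\le\lambda<b$ and $t\in[\lambda,\infty]$, define
$$P_\lambda(t)=m\int_\lambda^{t\wedge b}\{\lambda^{r-1}+(x+1-\lambda)^{r-1}\}f(x-1)\,dx,\qquad Q_\lambda(t)=P_\lambda(t)+b^{(r-1)/4}P_\lambda(t)^{3/4}.$$
Let $\hat t_\lambda$ be the smallest minimizer over $t\ge\lambda$ of
$$\lambda^{r-1}N(t)+Q_\lambda(t).\tag{3.1}$$
It equals $\lambda$ or one of the $|X_i|$. For $\lambda<\lambda_0$, put $\hat t_\lambda=\lambda$. With Leb denoting Lebesgue measure, the estimator is
$$\hat\theta_i=X_i-\operatorname{sgn}(X_i)\,\operatorname{Leb}\{\lambda\in(0,b):\hat t_\lambda<|X_i|\}.\tag{3.2}$$

Criterion (3.1) looks for a window $(\lambda,t]$ that holds more observations than noise can explain. Observations in that window are spared the layer of shrinkage at level $\lambda$. A similar comparison of observed and null counts, applied to tails rather than windows, underlies the support line test of Soloff, Xiang and Fithian (2024). The estimator uses only $m$, $r$ and $d$.

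**Theorem 2.** *For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$, $r$ and $d$, with the following property. For any sequence $\theta=\theta^{(m)}$ with $V(\theta)=o(m)$, and all large $m$,*
$$R(\hat\theta,\theta)\le(1+\epsilon)V(\theta)+C_\epsilon\kappa.\tag{3.3}$$
*Consequently, $\sup_{\theta\in\Theta_m}R(\hat\theta,\theta)\sim R(\Theta_m)$ for every sequence of solid symmetric sets satisfying (2.1).*

Together with Proposition 1, inequality (3.3) gives a guarantee at each individual $\theta$. The estimator does as well as the minimax benchmark of a statistician who is told that the parameter lies in $\Theta(\theta)$.

Sparsity can be dropped when location mixtures of $d$ are identifiable.

**Theorem 3.** *Suppose that the characteristic function of $Z$ does not vanish identically on any interval. There is an estimator $\check\theta$, depending only on $m$, $r$ and $d$, such that*
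$$\sup_{\theta\in\Theta_m}R(\check\theta,\theta)\sim R(\Theta_m)$$
*for every sequence of solid symmetric sets with $R(\Theta_m)\gg\kappa$.*

The extra condition holds for all scale mixtures of normals, including Student's t, and whenever $|Z|$ has an exponential moment.

## 4. Minimaxity for Several Special Classes and Procedures

### 4.1 Sparsity balls

For $0\le a<r$, let $\ell_a[p]=\{\theta:\sum_i|\theta_i|^a\le mp\}$, where $0^0=0$. Define
$$\psi_\lambda(x)=x\wedge\lambda^{1-a/r}x^{a/r},\qquad \rho(p)=\min_{\lambda\ge0}\big[p\lambda^{r-a}+E\{|Z|-\psi_\lambda(|Z|)\}^r\big].\tag{4.1}$$

**Proposition 2.** *If $p\to0$ and $m\rho(p)\gg\kappa$, then $R(\ell_a[p])\sim m\rho(p)$. Suppose in particular that*
$$|x|^{\gamma+1}d(x)\to C_d>0\quad\text{as }|x|\to\infty,\tag{4.2}$$
*with $\gamma>r$. If $m^{a/\gamma-1}\ll p\ll1$, then the minimax risk and the minimizer $\lambda$ in (4.1) satisfy*
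$$R(\ell_a[p])\sim\frac{\gamma-a}{\gamma-r}\,mp\,\lambda^{r-a},\qquad \lambda^{\gamma-a}\sim\frac{2C_d}{p}\,\frac{r(\gamma-r)}{(r-a)^2}\operatorname{Beta}\Big(r+1,\frac{r(\gamma-r)}{r-a}\Big).\tag{4.3}$$

For normal noise, $\rho(p)\sim p\{2\log(1/p)\}^{(r-a)/2}$, which is the classical answer. The second term of (4.1) is then negligible, whereas for polynomial tails both terms contribute. For $a=0$ the rule given by $\psi_\lambda$ is soft thresholding. If also $r=2$, then (4.3) becomes
$$R(\ell_0[p])\sim\frac{\gamma}{\gamma-2}\,mp\,\lambda^2,\qquad \lambda\sim\Big\{\frac{2C_d}{\gamma(\gamma-1)p}\Big\}^{1/\gamma}.\tag{4.4}$$

### 4.2 Least favorable configurations and the Benjamini-Hochberg procedure

We call $T$ a keep-or-kill estimator if $T_i\in\{0,X_i\}$ for all $i$. Every multiple testing procedure defines one, and FDR hard thresholding is an example. We call $T$ asymptotically minimax if its maximal risk is asymptotic to the minimax risk.

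**Theorem 4.** *Assume (4.2) with $\gamma>2$, and let $p\to0$ and $mp\to\infty$. Unless stated otherwise, $r=2$ and $\lambda$ minimizes (4.1) with $a=0$.*

1. *If the $\theta_i$ are drawn independently from the probability distribution*
$$(1-p)\delta_0+(|x|/\lambda-1)_+\,d(x)\,dx,\tag{4.5}$$
*then the Bayes risk is asymptotic to $R(\ell_0[p])$.*
2. *Every keep-or-kill estimator satisfies*
$$\liminf_{m\to\infty}\frac{\sup_{\theta\in\ell_0[p]}R(T,\theta)}{R(\ell_0[p])}\ge(\gamma-1)^{2/\gamma}>1.$$
3. *No estimator is asymptotically minimax over $\ell_0[p]$ for both $r=1$ and $r=2$, even if $p$ is known.*
4. *If one estimator $T$ is asymptotically minimax over $\ell_0[p]$ for all such sequences $p$, then $\liminf R(T,0)/\kappa>0$.*

Part 1 answers the question of Tang, Li and Ghosh (2015). For a fixed ratio of losses, their framework places the signals on the scale $p^{-1/\gamma}$, and (4.4) shows that this is the least favorable scale. The shape of (4.5) differs from the two-point prior of the normal theory. It has no signals below $\lambda$, and its tail is one power heavier than that of the noise.

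Parts 2 and 3 show that two conclusions of Abramovich et al. (2006) fail for polynomial tails. No FDR level, even one chosen from the data, makes hard thresholding exactly minimax. For Student's t with five degrees of freedom the excess risk is at least 74%. Moreover, the dependence of (3.2) on $r$ cannot be avoided. Part 4 shows that the remainder in (3.3) cannot be replaced by $o(\kappa)$ in general.

## 5. Discussion

This paper shows that exact adaptation to unknown sparsity requires neither normal noise nor a particular way of measuring sparsity. What is lost with polynomial tails is the possibility of achieving it by testing alone, or for all losses at once.

The results have several limitations. The noise density is assumed known, and losses with $r<1$ are not covered. Estimator (3.2) is explicit, but the one in Theorem 3 involves slowly varying sequences obtained by compactness. We give no rate for the convergence of the risk ratios. We also do not determine minimax constants when the risk is of order $\kappa$ or smaller. For normal noise, that range is treated by Zhang (2012) and Jiang and Zhang (2013).

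## 6. Supplementary Material: Proofs

Constants $C$ depend only on $r$ and $d$, and subscripts indicate further dependence. Inequalities are asserted for all large $m$. Every argument also applies along subsequences.

### 6.1 Three lemmas

**Lemma 1.** *(a) We have $V(\theta,\psi\wedge q)\le V(\theta,\psi)+\kappa$. Setting one coordinate of $\theta$ to zero lowers $V(\theta)$ by at most $2\kappa$.*

*(b) If $V(\theta,\psi)=o(m)$ along a sequence of pairs $(\theta,\psi)$, then $\psi(x)/x\to1$ uniformly on bounded subsets of $(0,\infty)$.*

*Proof.* Truncation at $q$ changes $\psi$ only on $(q,\infty)$, where the integrand in (2.2) is at most $x^r$. After truncation, each coordinate contributes at most $q^r\le\kappa$. This gives (a).

If $\psi(x)\le(1-2\eta)x$ for fixed $x,\eta>0$, then $y-\psi(y)\ge\eta x$ on $[(1-\eta)x,x]$. The integral in (2.2) is then at least a constant times $m$. Hence $\psi(x)\to x$ pointwise. Uniformity follows from monotonicity and from $\psi(x)=x$ on $[0,1]$. ∎

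For a finite measure $H$ on $\mathbb R$ with total mass $|H|$, define the one-dimensional Bayes risk
$$\mathcal B(H)=\int\inf_u\int|u-t|^rd(x-t)\,H(dt)\,dx.$$
It is homogeneous, and $\mathcal B(H+H')\ge\mathcal B(H)+\mathcal B(H')$.

**Lemma 2.** *Let $0<\epsilon<1$, let $J$ be a positive integer, and let $H$ be a probability measure on $[-q,q]$ with*
$$mH(|t|>x)\le(1-\epsilon)\{\mu_\theta(x)-J\}_+\quad\text{for all }x\ge0.$$
*With $S=\kappa+m\int|t|^rH(dt)$,*
$$R(\Theta(\theta))\ge m\mathcal B(H)-C_\epsilon e^{-\epsilon J/2}S-C\sqrt{\kappa S}.$$

*Proof.* Draw $\vartheta_i$ independently from $H$, using uniform variables $U_i$ such that $|\vartheta_i|>x$ exactly when $U_i<H(|t|>x)$. If $\vartheta\notin\Theta(\theta)$, then for some integer $j\ge1$, more than $j+J$ of the $U_i$ lie below $(1-\epsilon)j/m$. Since $(1-\epsilon)e^\epsilon<1$, Chernoff's bound gives
$$P\{\vartheta\notin\Theta(\theta)\}\le\sum_{j\ge1}\exp\{(e^\epsilon-1)(1-\epsilon)j-\epsilon(j+J)\}\le C_\epsilon e^{-\epsilon J}.$$
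The variable $\|\vartheta\|_r^r$ has mean at most $S$ and variance at most $\kappa S\le S^2$. It therefore exceeds $2S$ with probability at most $\kappa/S$.

Given an estimator $T$, put $T'=T\,1\{\|T\|_r\le2(2S)^{1/r}\}$. When $\|\vartheta\|_r^r\le2S$, the loss of $T'$ is at most that of $T$. The loss of $T'$ is always at most $C(S+\|\vartheta\|_r^r)$, and its expectation is at least $m\mathcal B(H)$. Apply the Cauchy-Schwarz inequality on the two exceptional events. ∎

**Lemma 3.** *Let $(Y_i,\xi_i)$ be independent pairs with $0\le\xi_i\le2B$ and $\sum_iE\xi_i\le u$, where $u\ge B$. Then $M(t)=\sum_i\xi_i1\{Y_i\le t\}$ satisfies*
$$E\sup_t|M(t)-EM(t)|^4\le CB^2u^2.$$

*Proof.* Symmetrize with random signs, condition on the pairs, and order the terms by $Y_i$. The inequalities of Lévy and Khintchine then give the bound
$$CE\Big(\sum\xi_i^2\Big)^2\le CB^2E\Big(\sum\xi_i\Big)^2\le CB^2(u^2+2Bu).\qquad∎$$

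### 6.2 Proof of Proposition 1

Let $h(\alpha,\beta)=\min_{0\le u\le1}\{\alpha u^r+\beta(1-u)^r\}$. In each argument, $h$ is concave, nondecreasing and 1-Lipschitz. As one argument tends to infinity, $h$ increases to the other.

Fix $\epsilon\in(0,1/8)$. Translation is continuous in $L^1$, so we can choose $K\ge1$ and $\eta\in(0,1)$ with
$$\int_{-K}^Kd(x-t)\wedge d(x+t)\,dx\ge1-\epsilon\qquad(|t|\le\eta).\tag{6.1}$$
Choose $W\ge1$ with $h(W,1)\ge1-\epsilon$, and put $L=(x_0+3K+3)/\epsilon$.

Let $\theta'$ be $\theta$ with its $J$ largest entries in absolute value set to zero. The constant $J$ will depend only on $\epsilon$ and $W$. By Lemma 1(a), $v=V(\theta')\sim V(\theta)$. Put $I=\{i:|\theta_i'|>L/\epsilon\}$. Lemma 1(b), applied to a near minimizer in (2.2), gives $L^r|I|\le2\epsilon v$. Also $\mu_{\theta'}(\eta)\le v/\eta^r=o(m)$.

*Step 1: duality.* Let $\mathcal W$ be the convex set of bounded measurable $w\ge0$ that vanish outside $(L,q)$ and satisfy
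$$\int_x^\infty w\,d\nu\le\#\{i\in I:|\theta_i'|>x\}\qquad(x\ge0).$$
For measurable $\chi$ on $(L,q)$ with $0\le\chi(x)\le x$, put
$$F(w,\chi)=\int_L^q\{w\chi^r+(x-\chi)^r\}\,d\nu.$$
These $\chi$ form a convex, weakly compact subset of $L^2(\nu)$. The function $F$ is affine in $w$, and is convex and weakly lower semicontinuous in $\chi$. Under these conditions the minimax theorem of Fan (1953) gives
$$\min_\chi\sup_{w\in\mathcal W}F(w,\chi)=\sup_{w\in\mathcal W}\min_\chi F(w,\chi)=\sup_{w\in\mathcal W}\int x^rh(w(x),1)\,d\nu=:F_*.$$

Take a minimizing $\chi$. Let $\bar\chi(x)$ be its essential supremum over $(L,x\wedge q)$, with $\bar\chi(x)=0$ for $x\le L$. Then $\psi(x)=(x\wedge L)\vee\bar\chi(x)$ belongs to $\Psi$, and $\psi\ge\chi$ almost everywhere on $(L,q)$.

For each $i\in I$, choose a set $E_i\subset(L,|\theta_i'|\wedge q)$ of positive measure on which $\chi$ is arbitrarily close to $\bar\chi(|\theta_i'|)$. The function $\sum_{i\in I}1_{E_i}/\nu(E_i)$ belongs to $\mathcal W$. Therefore
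$$F_*\ge\sum_{i\in I}\bar\chi(|\theta_i'|)^r+\int_L^q(x-\psi)^r\,d\nu,$$
and so
$$v\le V(\theta',\psi)\le\sum_{i\notin I}|\theta_i'|^r+L^r|I|+F_*+\kappa.$$
Since $h(w\wedge W,1)\ge(1-\epsilon)h(w,1)$ and $\kappa\ll v$, there is $w\in\mathcal W$ with $w\le W$ and
$$\Gamma:=\sum_{i\notin I}|\theta_i'|^r+\int x^rh(w,1)\,d\nu\ge(1-4\epsilon)v.\tag{6.2}$$

*Step 2: the prior.* Split the measure
$$\frac{1-\epsilon}{2m}\sum_{i\notin I}(\delta_{\theta_i'}+\delta_{-\theta_i'})$$
into its part $H_1$ on $[-\eta,\eta]$ and the remainder $H_2$. Then $|H_1|=1-\epsilon-o(1)$ and $|H_2|=o(1)$. Let $H_3$ be the image of $(1-\epsilon)w(|z|)d(z)\,dz$ under the inward shift
$$z\mapsto t_z=z-(K+1)\operatorname{sgn}z.$$
These three measures have total mass at most $1-\epsilon$. Let $H$ be their sum, completed to a probability measure by an atom at zero. It satisfies the hypothesis of Lemma 2.

*Step 3: the Bayes risk.* Fix a one-dimensional rule $T(x)$. We bound three disjoint parts of its risk under $H$.

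First consider $H_1$ with $|x|\le K$. By symmetry, (6.1), and $|T-t|^r+|T+t|^r\ge2|t|^r$, this part is at least $(1-\epsilon)\int|t|^rH_1(dt)$.

Second, if $H_2\ne0$, distribute mass $\epsilon$ from the added atom at zero proportionally over $H_2$. Together they contribute at least
$$\int|t|^r\int h\big(d(x-t),\,\epsilon d(x)/|H_2|\big)\,dx\,H_2(dt).$$
The inner integral is continuous in $t$ and increases to one as $|H_2|\downarrow0$, because $d>0$ almost everywhere. By Dini's theorem the convergence is uniform on $|t|\le L/\epsilon$. This part is therefore at least $\{1-o(1)\}\int|t|^rH_2(dt)$.

Third, consider $H_3$ together with $H_1$ on $|x|>K$. For $|y|\le K$ and $L<|z|<q$, the point $x=t_z+y$ has $|x|>K$. For $|t|\le1$, the number $x-t$ has the sign of $z$ and satisfies $x_0\le|x-t|\le|z|$. Hence $d(x-t)\ge d(z)$. For each such $y$, the contribution of $H_1$ on $|x|>K$ is thus at least
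$$|H_1|\int_{L<|z|<q}(|T(t_z+y)|-1)_+^r\,d(z)\,dz.$$
Integrate this bound against $d(y)\,dy$ over $[-K,K]$ and add the contribution of $H_3$. The third part is then at least
$$|H_1|\int_{-K}^Kd(y)\int_{L<|z|<q}\big\{w(|z|)\,|T(t_z+y)-t_z|^r+(|T(t_z+y)|-1)_+^r\big\}d(z)\,dz\,dy.$$
We have $|T-t_z|+(|T|-1)_+\ge|z|-K-2\ge(1-\epsilon)|z|$. The expression in braces is therefore at least $(1-\epsilon)^r|z|^rh(w(|z|),1)$.

Adding the three parts gives $m\mathcal B(H)\ge(1-C\epsilon)\Gamma$. By concavity, $w\le2Wh(w,1)$. Hence the quantity $S$ of Lemma 2 is at most $\kappa+2W\Gamma\le3W\Gamma$. Choose $J$ so that $3WC_\epsilon e^{-\epsilon J/2}\le\epsilon$. Lemma 2 and (6.2) now give $R(\Theta(\theta))\ge(1-C\epsilon)V(\theta)$, and $\epsilon$ is arbitrary. ∎

### 6.3 Proof of inequality (3.3)

Choose $\psi\in\Psi$ with $v=V(\theta,\psi)\le V(\theta)+1$. Put
$$Y_i=|X_i|,\qquad\zeta_i=\operatorname{sgn}(X_i)Z_i,\qquad I_0=\{i:|\theta_i|\le1\},\qquad I_1=\{i:|\theta_i|>1\}.$$
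Then $s=|I_1|\le v=o(m)$. Moving $X_i$ towards zero by an amount $u$ gives the loss $|u-\zeta_i|^r$. For $i\in I_0$ we have $|\zeta_i-Y_i|\le1$. Let $B=b^{r-1}$, so that $bB\le C\kappa$.

We fix constants in this order: $\epsilon\in(0,1/2)$, a small $\eta>0$, a large $L\ge\lambda_0+2/\epsilon$, and a small $\alpha\in(0,1)$.

*Step 1: a comparison rule.* By Lemma 1(b), the set $A=\{y:(1+\epsilon)\psi(y)<y\}$ is contained in $(L,\infty)$, and $\psi(L)\ge L/2$. On $A$ we have $y-\psi(y)\ge\epsilon y/2$, so
$$\int_Ay^r\,d\nu\le C_\epsilon v.\tag{6.3}$$
For $y>L$ and $c\ge1+\epsilon$, tail monotonicity gives $f(cy+1)\le f(cy-1)\le f(y)$. By telescoping,
$$\frac1\epsilon\int_{1+\epsilon}^{1+2\epsilon}\{f(cy-1)-f(cy+1)\}\,dc\le\frac{2f(y)}{\epsilon y}.$$
We can therefore choose $c\in[1+\epsilon,1+2\epsilon]$ such that
$$m\int_Ay^r\{f(cy-1)-f(cy+1)\}\,dy\le C_\epsilon v/L.\tag{6.4}$$

Define the nondecreasing function
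$$\phi(x)=\min\{x,\ b,\ c(1+\epsilon)\psi(x/c)\}.$$
For $x\le b$, we have $\phi(x)<x$ exactly when $x\in cA$. We claim that
$$E\sum_i|\phi(Y_i)-\zeta_i|^r\le(1+C\epsilon)v+C\kappa.\tag{6.5}$$

For $i\in I_0$ there are three cases.

- If $\phi(Y_i)=Y_i$, the loss is $|\theta_i|^r=\psi(|\theta_i|)^r$.
- If $Y_i>b$, then $|Z_i|>q$ and the loss is at most $(3|Z_i|)^r$. These terms have total expectation at most $C\kappa$.
- Otherwise $Y_i=cy\le b$ with $y\in A$. Since $\epsilon\psi(y)\ge1$, the loss is at most $c^r\{y-\psi(y)\}^r$. The density of $Y_i/c$ at $y$ is at most $cf(cy-1)\le cf(y)$. These terms have total expectation at most $c^{r+1}\int(y-\psi)^r\,d\nu$.

For $i\in I_1$, first consider the event $|Z_i|\le\epsilon(|\theta_i|\vee L)$. If $|\theta_i|\le L$, then $Y_i\le cL$, and the loss is $|\theta_i|^r\le(1+\epsilon)^r\psi(|\theta_i|)^r$. If $|\theta_i|>L$, then $Y_i\le c|\theta_i|$, and the loss is at most $\{c(1+\epsilon)\psi(|\theta_i|)+|Z_i|\}^r$. Here $\psi(|\theta_i|)\ge L/2$. For large $L$, Minkowski's inequality bounds the expectation by $(1+C\epsilon)\psi(|\theta_i|)^r$.

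On the complementary event, the loss is at most $(3|Z_i|/\epsilon)^r1\{|Z_i|>\epsilon L\}$. For large $L$, its expectation is at most $\epsilon\le\epsilon\psi(|\theta_i|)^r$. This proves (6.5).

Splitting according to whether $|Z_i|\le\epsilon|\theta_i|$ also shows that $\phi(Y_i)\le3\psi(|\theta_i|)+2|Z_i|/\epsilon$. Hence
$$E\sum_{i\in I_1}\phi(Y_i)^r\le C_\epsilon v.\tag{6.6}$$

*Step 2: decomposition by levels.* Define
$$k_\lambda(z)=\lambda^{r-1}+\operatorname{sgn}(z-\lambda)|z-\lambda|^{r-1}.$$
This function is nondecreasing in $z$, and $k_\lambda(0)=0$. The derivative of $\lambda\mapsto|\lambda-z|^r$ is $r\{\lambda^{r-1}-k_\lambda(z)\}$, which is nondecreasing in $\lambda$. Thus, for measurable $D\subset(0,b)$,
$$|\operatorname{Leb}(D)-z|^r\le|z|^r+r\int_D\{\lambda^{r-1}-k_\lambda(z)\}\,d\lambda,\tag{6.7}$$
with equality if $D$ is an interval starting at zero.

Let $t_\lambda=\sup\{x:\phi(x)\le\lambda\}$. Then $t_\lambda\ge\lambda$, with equality for $\lambda\le L$. Almost surely, $\{\lambda\in(0,b):t_\lambda<Y_i\}$ is the interval $(0,\phi(Y_i))$. Put
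$$S_\lambda(t)=\sum_ik_\lambda(\zeta_i)1\{\lambda<Y_i\le t\}.$$
Apply (6.7) to $\hat\theta$ and to the comparison rule. The loss of $\hat\theta$ minus the loss of that rule is at most
$$r\int_{\lambda_0}^b\big[\lambda^{r-1}\{N(\hat t_\lambda)-N(t_\lambda)\}+S_\lambda(\hat t_\lambda)-S_\lambda(t_\lambda)\big]\,d\lambda.$$
Since $\hat t_\lambda$ minimizes (3.1), this is at most
$$r\int_{\lambda_0}^b\big[(S_\lambda-Q_\lambda)(\hat t_\lambda)-(S_\lambda-Q_\lambda)(t_\lambda)\big]\,d\lambda.\tag{6.8}$$

Write $S_\lambda=S^0_\lambda+S^1_\lambda+S^2_\lambda$. Here $S^0_\lambda$ sums over $i\in I_0$ with $Y_i\le b$, $S^1_\lambda$ over $i\in I_1$, and $S^2_\lambda$ over $i\in I_0$ with $Y_i>b$. For $i\in I_0$ and $Y_i>\lambda\ge\lambda_0$,
$$0\le k_\lambda(Y_i-1)\le k_\lambda(\zeta_i)\le k_\lambda(Y_i+1)\le2Y_i^{r-1}.\tag{6.9}$$
The contribution of $S^2_\lambda$ to (6.8) is therefore at most $2r\sum_{i\in I_0}Y_i^r1\{Y_i>b\}$. Its expectation is at most $C\kappa$.

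*Step 3: the small coordinates.* Let $P^0_\lambda(t)=ES^0_\lambda(t)$. By (6.9) and tail monotonicity, its density at $x\in(\lambda,b)$ lies between
$$(m-s)k_\lambda(x-1)f(x+1)\quad\text{and}\quad mk_\lambda(x+1)f(x-1).\tag{6.10}$$
The upper bound is the density of $P_\lambda$, so $P^0_\lambda\le P_\lambda$. Define
$$U_\lambda=\sup_t\big\{|S^0_\lambda(t)-P^0_\lambda(t)|-B^{1/4}P_\lambda(t)^{3/4}\big\}_+.$$
For $j\ge0$, let $W_j$ be the supremum of $|S^0_\lambda-P^0_\lambda|$ over the interval $\{t:P_\lambda(t)\le2^jB\}$. Lemma 3 gives $EW_j^4\le CB^44^j$. Using $(x-y)_+\le x^4/y^3$, we obtain
$$EU_\lambda\le EW_0+\sum_{j\ge1}E\big(W_j-B2^{3(j-1)/4}\big)_+\le CB\sum_{j\ge0}2^{-j/4}\le CB.$$
The contribution of $S^0_\lambda-Q_\lambda$ to the integrand in (6.8) is at most
$$2U_\lambda+(P_\lambda-P^0_\lambda)(t_\lambda)+2B^{1/4}P_\lambda(t_\lambda)^{3/4}.\tag{6.11}$$

If $\lambda<x<t_\lambda\wedge b$, then $\phi(x)\le\lambda<x$, so $x\in cA$. Fubini's theorem, the substitution $x=cy$, and (6.3) give
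$$\int_{\lambda_0}^bP_\lambda(t_\lambda)\,d\lambda\le2m\int_{cA}x^rf(x-1)\,dx\le C_\epsilon v.\tag{6.12}$$
The difference between the two bounds in (6.10) equals
$$mk_\lambda(x+1)\{f(x-1)-f(x+1)\}+m\{k_\lambda(x+1)-k_\lambda(x-1)\}f(x+1)+sk_\lambda(x-1)f(x+1).$$
Direct integration shows that, for $x>L$,
$$\int_0^x\{k_\lambda(x+1)-k_\lambda(x-1)\}\,d\lambda=\int_{x-1}^{x+1}y^{r-1}\,dy\le Cx^r/L.$$
We integrate the three terms as in (6.12), using (6.4) for the first and (6.3) for the other two. This gives
$$\int_{\lambda_0}^b(P_\lambda-P^0_\lambda)(t_\lambda)\,d\lambda\le C_\epsilon(1/L+s/m)v.$$
Finally, $2B^{1/4}P^{3/4}\le\eta P+C_\eta B$. The expected integral of (6.11) is therefore at most
$$C_\epsilon(\eta+1/L+s/m)v+C_\eta\kappa.\tag{6.13}$$

*Step 4: the large coordinates.* Let $\mathcal E_\lambda$ be the set of $i\in I_1$ with $\hat t_\lambda\wedge t_\lambda<Y_i\le\hat t_\lambda\vee t_\lambda$. The contribution of $S^1_\lambda$ to the integrand in (6.8) is at most $\sum_{i\in\mathcal E_\lambda}|k_\lambda(\zeta_i)|$.

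Consider first $\lambda>L$. Since $k_\lambda(z)=\lambda^{r-1}k_1(z/\lambda)$ and $k_1$ is continuous at zero,
$$|k_\lambda(z)|\le\eta\lambda^{r-1}+C_\eta|z|^{r-1}1\{\lambda\le C_\eta|z|\}.$$
Minimality of $\hat t_\lambda$ gives $\lambda^{r-1}\{N(\hat t_\lambda)-N(t_\lambda)\}\le Q_\lambda(t_\lambda)$. Consequently,
$$\lambda^{r-1}|\mathcal E_\lambda|\le\lambda^{r-1}\#\{i\in I_1:Y_i>t_\lambda\}+Q_\lambda(t_\lambda).$$
The first term integrates to at most $r^{-1}\sum_{i\in I_1}\phi(Y_i)^r$, and $Q_\lambda\le2P_\lambda+B$. By (6.6) and (6.12), the expected contribution of $\lambda>L$ is at most
$$\eta(C_\epsilon v+C\kappa)+C_\eta v\,E\big[|Z|^r;\,|Z|\ge L/C_\eta\big].\tag{6.14}$$

Now let $\lambda_0\le\lambda\le L$, so that $t_\lambda=\lambda$. Let $\Delta$ be the supremum over $t$ of the absolute deviation of $\#\{i\in I_0:Y_i\le t\}$ from its mean. By Lemma 3, $\Delta=O_P(\sqrt m)$. For $t>\lambda+\alpha$,
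$$N(\lambda)-N(t)\le s+2\Delta+1+m\int_\lambda^{t\wedge b}f(x-1)\,dx,$$
$$Q_\lambda(t)\ge\lambda^{r-1}m\int_\lambda^{t\wedge b}f(x-1)\,dx+m\alpha f(L).$$
On the event $L^{r-1}(s+2\Delta+1)<m\alpha f(L)$, such a $t$ gives a larger value of (3.1) than $t=\lambda$. On this event, then, $\hat t_\lambda\le\lambda+\alpha$ for all $\lambda\le L$. Each $i$ belongs to $\mathcal E_\lambda$ only for a set of these $\lambda$ of measure at most $\alpha$.

The event has probability tending to one and is independent of $(Z_i)_{i\in I_1}$. Also $|k_\lambda(\zeta_i)|\le C_L(1+|Z_i|^{r-1})$. The expected contribution of $\lambda\le L$ is therefore at most
$$C_L\{\alpha+o(1)\}v.\tag{6.15}$$

Choosing $\eta$, $L$ and $\alpha$ in that order makes the sum of (6.13), (6.14) and (6.15) at most $\epsilon v+C_\epsilon\kappa$. With (6.5), this gives $R(\hat\theta,\theta)\le(1+C\epsilon)v+C_\epsilon\kappa$. Rescaling $\epsilon$ proves (3.3). ∎

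### 6.4 Proofs of Theorems 1 and 2

Suppose $\kappa\ll V_m\ll m$. Apply Proposition 1 to near maximizers of $V$, and (3.3) to near maximizers of $R(\hat\theta,\cdot)$. This gives
$$\{1-o(1)\}V_m\le R(\Theta_m)\le\sup_{\Theta_m}R(\hat\theta,\theta)\le\{1+o(1)\}V_m.$$

Conversely, assume (2.1). Suppose that $V_m/m$ is bounded away from zero along a subsequence. Set the coordinates of a near maximizer to zero one at a time. Since $V(0)=0$, Lemma 1(a) yields $\theta\in\Theta_m$ with $V(\theta)=\sqrt{mR(\Theta_m)}+O(\kappa)$. This contradicts Proposition 1, so $V_m=o(m)$. Now (3.3) gives $R(\Theta_m)\le2V_m+C\kappa$, and hence $V_m\gg\kappa$. ∎

### 6.5 Proof of Theorem 3

Let $\bar{\mathbb R}=\mathbb R\cup\{\infty\}$ be the one-point compactification, and let $G_\theta$ be the empirical distribution of the $\theta_i$. Let $c_*$ attain $\sigma=\min_cE|Z-c|^r$. Let $\mathcal C$ be the set of continuous functions that equal $c_*$ outside a compact set.

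For $\chi\in\mathcal C$, the rule $x-\chi(x)$ has risk $F_\chi(t)=E|Z-\chi(t+Z)|^r$. This function is continuous on $\bar{\mathbb R}$, with $F_\chi(\infty)=\sigma$. Put $\beta(G)=\inf_{\chi\in\mathcal C}\int F_\chi\,dG$. Since $\mathcal C$ is dense in $L^r$ of any finite measure on $\mathbb R$,
$$\beta(G)\le\mathcal B(G|_{\mathbb R})+\sigma G\{\infty\}.\tag{6.16}$$

*Step 1: a lower bound.* We show that if $G_\theta\to G$ weakly on $\bar{\mathbb R}$, then
$$\liminf R(\Theta(\theta))/m\ge\beta(G).\tag{6.17}$$

First, $\mathcal B$ is lower semicontinuous under weak convergence on $\mathbb R$. To see this, truncate the loss at a constant. The risk functions of all rules are then uniformly bounded and equicontinuous, by continuity of translation in $L^1$. So the truncated Bayes risk is weakly continuous. It increases to $\mathcal B$ as the truncation is removed, by monotone convergence and compactness of the action space $\bar{\mathbb R}$.

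Second, let $\mathcal U_K$ be the uniform distribution on $[-K,K]$. For $M<K$,
$$\mathcal B(\mathcal U_K)\ge(1-M/K)\inf_c\int_{-M}^M|z-c|^rd(z)\,dz.$$
Hence $\liminf_{K\to\infty}\mathcal B(\mathcal U_K)\ge\sigma$.

Take $K$ with $G\{-K,K\}=0$, and let $\theta'$ be $\theta$ with its $J$ largest entries in absolute value set to zero. Apply Lemma 2 to
$$H=(1-\epsilon)\big\{G_{\theta'}|_{(-K,K)}+G_{\theta'}(|t|\ge K)\,\mathcal U_K\big\}+\epsilon\delta_0,$$
for which $S\le\kappa+mK^r$. Let $m\to\infty$, then $J\to\infty$, then $\epsilon\to0$. This gives
$$\liminf R(\Theta(\theta))/m\ge\mathcal B(G|_{(-K,K)})+G\{\infty\}\mathcal B(\mathcal U_K).$$
Letting $K\to\infty$ and using (6.16) proves (6.17).

*Step 2: an estimator for dense vectors.* The functions $t\mapsto Eg(t+Z)$, with $g\in C(\bar{\mathbb R})$, are dense in $C(\bar{\mathbb R})$. Indeed, suppose a finite signed measure annihilates them. Its restriction to $\mathbb R$ then has zero convolution with $d$. The Fourier transform of that restriction vanishes on a dense set, so the restriction is zero. Taking $g=1$ removes the atom at infinity, and the Hahn-Banach theorem gives the claim.

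Thus, for any $F\in C(\bar{\mathbb R})$, the integral $\int F\,dG_\theta$ can be estimated by an average $m^{-1}\sum_ig(X_i)$, with $g$ bounded and the bias uniformly as small as we wish.

Let $\chi_1,\chi_2,\dots$ be uniformly dense in $\mathcal C$. For fixed $k$, estimate $\int F_{\chi_j}dG_\theta$ for each $j\le k$ with bias at most $1/k$, and use the rule with the smallest estimate. The coordinate losses of these $k$ rules are dominated by $(|Z_i|+C_k)^r$. The law of large numbers therefore holds in $L^1$, uniformly in $\theta$, for both the losses and the estimates. For $m\ge m_k$ and all $\theta$, the risk of the selected rule divided by $m$ is at most
$$\min_{j\le k}\int F_{\chi_j}\,dG_\theta+3/k.$$

Let $k\to\infty$ so slowly that $m\ge m_k$ and $\max_{j\le k}\|\chi_j\|_\infty\le m$. Call the resulting estimator $\tilde\theta$. Whenever $G_\theta\to G$, we have $\limsup R(\tilde\theta,\theta)/m\le\beta(G)$. By (6.17) and weak compactness, there are positive numbers $e_m\to0$ such that
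$$R(\tilde\theta,\theta)\le R(\Theta(\theta))+me_m\qquad\text{for all }\theta.\tag{6.18}$$

*Step 3: combining the estimators.* Let $u(\theta)=m^{-1}\sum_i(|\theta_i|\wedge1)^r$. We use the approximation in Step 2 with a slowly decreasing bias, together with Hoeffding's inequality. After enlarging $e_m$ if necessary, this yields an estimator $\hat u$ with
$$P_\theta(|\hat u-u(\theta)|>e_m)\le2e^{-\sqrt m}\qquad\text{for all }\theta.$$
Put $\omega(y)=(y/\sqrt{e_m}-1)_+\wedge1$, and define
$$\check\theta=\omega(\hat u)\tilde\theta+\{1-\omega(\hat u)\}\hat\theta.$$
We have $|\check\theta_i-\theta_i|\le|Z_i|+m$. Splitting at $|Z_i|=q$ shows that the event $|\hat u-u(\theta)|>e_m$ contributes $O(\kappa)$ to the risk.

Take any sequence $\theta\in\Theta_m$. We have two bounds.

(a) Suppose $u(\theta)\ge\sqrt{e_m}/2$. Independent symmetric priors on $\pm(|\theta_i|\wedge1)$ give $R(\Theta(\theta))\ge c_0mu(\theta)$, where
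$$c_0=\min_{|t|\le1}\int d(x-t)\wedge d(x+t)\,dx>0.$$
By (6.18), $R(\tilde\theta,\theta)\le\{1+o(1)\}R(\Theta_m)$.

(b) Suppose $u(\theta)\le3\sqrt{e_m}$. Taking $\psi(x)=x\wedge L$ gives $V(\theta)/m\le L^ru(\theta)+E(|Z|-L)_+^r$ for every $L\ge1$. Hence $V(\theta)=o(m)$. Proposition 1 and $\kappa\ll R(\Theta_m)$ then imply $V(\theta)\le\{1+o(1)\}R(\Theta_m)$. By (3.3), $R(\hat\theta,\theta)\le\{1+o(1)\}R(\Theta_m)$.

Work on the event $|\hat u-u(\theta)|\le e_m$. If the hypothesis of (a) fails, then $\omega(\hat u)=0$ and (b) applies. If the hypothesis of (b) fails, then $\omega(\hat u)=1$ and (a) applies. If both hold, then $\omega(\hat u)$ is within $\sqrt{e_m}$ of the constant $\omega(u(\theta))$, and we use convexity of the loss. In every case, $R(\check\theta,\theta)\le\{1+o(1)\}R(\Theta_m)$. ∎

### 6.6 Proof of Proposition 2

As $p\to0$, we have $\rho(p)\to0$, and the minimizer $\lambda$ tends to infinity. So $\psi_\lambda\in\Psi$. Since $\psi_\lambda(x)^r\le\lambda^{r-a}x^a$, we get $V(\theta)\le m\rho(p)$ on $\ell_a[p]$.

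For the reverse bound, let $w(x)=\{(x/\lambda)^{1-a/r}-1\}^{r-1}$ for $x>\lambda$, and $w(x)=0$ otherwise. Differentiating (4.1) with respect to $\lambda^{1-a/r}$ gives
$$E\{|Z|^aw(|Z|)\}=p.\tag{6.19}$$
For each $x$, the value $\psi_\lambda(x)$ minimizes $w(x)u^r+(x-u)^r$ over $0\le u\le x$.

Let $M(x)=\int_x^\infty w\,d\nu$, and note that $M(0)\le mp$. Put $\theta_j=\sup\{x:M(x)\ge j\}$ for $j\le M(0)$, and $\theta_j=0$ otherwise. Comparing sums with integrals of monotone functions gives $\sum_j\theta_j^a\le\int x^aw\,d\nu=mp$. The same comparison shows that, for $\psi\in\Psi$ with $\psi\le q$,
$$V(\theta,\psi)\ge\int\{w\psi^r+(x-\psi)^r\}\,d\nu-q^r\ge m\rho(p)-\kappa.$$
By Lemma 1(a), $V(\theta)\ge m\rho(p)-2\kappa$. Theorem 1 gives the first assertion.

Under (4.2), as $\lambda\to\infty$,
$$E\{|Z|-\psi_\lambda(|Z|)\}^r\sim2C_d\lambda^{r-\gamma}\int_1^\infty(x-x^{a/r})^rx^{-\gamma-1}dx=\frac{2C_d\,r}{r-a}\operatorname{Beta}\Big(r+1,\frac{r(\gamma-r)}{r-a}\Big)\lambda^{r-\gamma}.$$
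Minimizing the resulting sum of two powers of $\lambda$ gives (4.3). Since $\kappa\asymp m^{r/\gamma}$, the condition $m\rho(p)\gg\kappa$ is equivalent to $p\gg m^{a/\gamma-1}$. ∎

### 6.7 Proof of Theorem 4

Put
$$\tau=\{2C_d/(\gamma p)\}^{1/\gamma},\qquad\pi(dx)=\gamma x^{-\gamma-1}dx,\qquad c=(\gamma-1)^{-1/\gamma}.$$
Then $\lambda\sim c\tau$. By Proposition 2, $R(\ell_0[p])/(mp\tau^r)$ tends to $\rho_2=c^2\gamma/(\gamma-2)$ for $r=2$. For $r=1$ it tends to
$$\rho_1=\min_{y>0}\{y+y^{1-\gamma}/(\gamma-1)\},$$
and this minimum is attained only at $y=1$.

Let $\ell$ be continuous and increasing, with $\ell(0)=0$. Let $g\ge0$ be continuous on a half-line $(c_1,\infty)$ with $c_1>0$, zero elsewhere, and such that $\int g\,d\pi\le1$. We claim that every sequence of estimators satisfies
$$\liminf\frac1{mp}\sup_{\theta\in\ell_0[p]}E_\theta\sum_i\ell\Big(\frac{|T_i-\theta_i|}\tau\Big)\ge\int\min_{0\le u\le x}\{g(x)\ell(u)+\ell(x-u)\}\,\pi(dx).\tag{6.20}$$
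For keep-or-kill estimators, the minimum may be restricted to $u\in\{0,x\}$.

By monotone convergence, it suffices to treat $g$ restricted to a compact interval $[c_2,c_3]\subset(c_1,\infty)$, with $\int g\,d\pi<1$. Draw the $\theta_i$ independently, with density $g(|t|/\tau)d(t)$ away from zero and the remaining mass at zero. Since $mp\to\infty$, this vector lies in $\ell_0[p]$ with probability tending to one.

Let $|y|/\tau$ range over a compact subset of $(c_2,c_3)$. By (4.2), the density of $X_i$ at $y$ jointly with the event $\{\theta_i\ne0,\ |Z_i|\le\sqrt\tau\}$ is $\{g(|y|/\tau)+o(1)\}d(y)$, uniformly. Jointly with $\{\theta_i=0\}$, it is $\{1-o(1)\}d(y)$. Minimizing the posterior loss, over all actions or over $\{0,X_i\}$, gives the right side of (6.20) as a limiting lower bound on the normalized Bayes risk.

This bound remains valid if we count only coordinates with $|X_i|\ge c_2\tau$ and truncate each loss at $\ell(2c_3)$. The total loss then has second moment $O((mp)^2)$. By the Cauchy-Schwarz inequality, the event $\theta\notin\ell_0[p]$ contributes $o(mp)$. This proves (6.20).

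*Part 1.* By (6.19), the measure (4.5) has total mass one. Take $g(x)=(x/c-1)_+$, for which $\int g\,d\pi=1$. For $x>c$,
$$g(x)u^2+(x-u)^2=g(x)c^2+(x-c)^2+\{1+g(x)\}(u-c)^2.\tag{6.21}$$
The first two terms on the right integrate to $\rho_2$ against $\pi$ on $(c,\infty)$. Since $\lambda/\tau\to c$, the Bayes calculation above applies to (4.5). It gives the lower bound $\{1-o(1)\}mp\tau^2\rho_2$. Soft thresholding at $\lambda$ has Bayes risk at most $mE(|Z|-\lambda)_+^2+mpE(\lambda+|Z|)^2$, which is asymptotic to the same quantity.

*Part 2.* Take $g=1_{(1,\infty)}$ and $\ell(u)=u^2$. The keep-or-kill bound in (6.20) is
$$\int_1^\infty x^2\,\pi(dx)=\frac{\gamma}{\gamma-2}=(\gamma-1)^{2/\gamma}\rho_2.$$

*Part 3.* Take $g$ as in Part 1 and $\ell(u)=u^2+\eta u$. For $x>c$, we have $gu+(x-u)=gc+(x-c)+(g-1)(u-c)$. Moreover,
$$(1+g)(u-c)^2+\eta(g-1)(u-c)\ge-\eta^2(1+g)/4,\qquad\int_c^\infty(1+g)\,d\pi=\gamma.$$
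Together with (6.21), these show that the right side of (6.20) is at least
$$\rho_2+\eta\{c+c^{1-\gamma}/(\gamma-1)\}-\eta^2\gamma/4.$$
Since $c\ne1$, this exceeds $\rho_2+\eta\rho_1$ for small $\eta>0$. An estimator that is asymptotically minimax for both losses would make the left side of (6.20) at most $\rho_2+\eta\rho_1$, a contradiction.

*Part 4.* Here $\kappa\asymp q^2$ and $q^\gamma\asymp m$. Suppose $R(T,0)=o(q^2)$ along a subsequence, and fix $K>0$. Place one signal at a uniformly chosen coordinate, with size uniform on $[Kq,2Kq]$. With probability tending to one, its observation lies in $[Kq/2,3Kq]$.

Let $g_0\le1/(Kq)$ be the density of that observation, restricted to this interval. The corresponding part of the mixture has likelihood ratio $m^{-1}\sum_ig_0(X_i)/d(X_i)$ with respect to $\theta=0$. Its second moment under $\theta=0$ is at most
$$1+m^{-1}\int g_0^2/d=O(1).$$
The mixture is therefore contiguous to the law at $\theta=0$. Hence $\|T\|_2=o_P(q)$ under the mixture too, and the Bayes risk of $T$ is at least $\{1-o(1)\}K^2q^2$.

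As $K$ is arbitrary, the maximal risk of $T$ over vectors with one nonzero entry, divided by $q^2$, tends to infinity along the subsequence. But $R(\ell_0[p])\asymp q^2(mp)^{1-2/\gamma}$ by (4.4). So $T$ is not asymptotically minimax when $mp\to\infty$ slowly enough. ∎

## References

Abramovich, F., Benjamini, Y., Donoho, D. L. and Johnstone, I. M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. *Ann. Statist.* **34**, 584–653.

Averkamp, R. and Houdré, C. (2003). Wavelet thresholding for non-necessarily Gaussian noise: idealism. *Ann. Statist.* **31**, 110–151.

Averkamp, R. and Houdré, C. (2005). Wavelet thresholding for nonnecessarily Gaussian noise: functionality. *Ann. Statist.* **33**, 2164–2193.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. B* **57**, 289–300.

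Bogdan, M., Chakrabarti, A., Frommlet, F. and Ghosh, J. K. (2011). Asymptotic Bayes-optimality under sparsity of some multiple testing procedures. *Ann. Statist.* **39**, 1551–1579.

Comminges, L., Collier, O., Ndaoud, M. and Tsybakov, A. B. (2021). Adaptive robust estimation in sparse vector model. *Ann. Statist.* **49**, 1347–1377.

Donoho, D. L. and Jin, J. (2006). Asymptotic minimaxity of false discovery rate thresholding for sparse exponential data. *Ann. Statist.* **34**, 2980–3018.

Donoho, D. L. and Johnstone, I. M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. *Probab. Theory Related Fields* **99**, 277–303.

Donoho, D. L., Johnstone, I. M., Hoch, J. C. and Stern, A. S. (1992). Maximum entropy and the nearly black object. *J. Roy. Statist. Soc. B* **54**, 41–81.

Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. *Ann. Statist.* **18**, 1416–1437.

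Ehm, W., Gneiting, T., Jordan, A. and Krüger, F. (2016). Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. *J. Roy. Statist. Soc. B* **78**, 505–562.

Fan, K. (1953). Minimax theorems. *Proc. Nat. Acad. Sci. USA* **39**, 42–47.

Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* **35**, 73–101.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* **37**, 1647–1684.

Jiang, W. and Zhang, C.-H. (2013). Adaptive threshold estimation by FDR. arXiv:1312.7840.

Johnstone, I. M. (1994). Minimax Bayes, asymptotic minimax and sparse wavelet priors. In *Statistical Decision Theory and Related Topics V*, 303–326. Springer.

Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. *Proc. Second Berkeley Symp. Math. Statist. Probab.*, 131–148.

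Soloff, J. A., Xiang, D. and Fithian, W. (2024). The edge of discovery: controlling the local false discovery rate at the margin. *Ann. Statist.* **52**, 580–601.

Su, W. and Candès, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. *Ann. Statist.* **44**, 1038–1068.

Tang, X., Li, K. and Ghosh, M. (2015). Bayesian multiple testing under sparsity for polynomial-tailed distributions. arXiv:1509.08100.

Wu, Z. and Zhou, H. H. (2013). Model selection and sharp asymptotic minimaxity. *Probab. Theory Related Fields* **156**, 165–191.

Zhang, C.-H. (2012). Minimax $\ell_q$ risk in $\ell_p$ balls. *IMS Collections* **8**, 78–89.
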